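\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\m}[1]{\underline{#1}}
\newcommand{\mpi}{\underline{\pi}}
\newcommand{\EM}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\BTor}{\mathbf{Tor}}
\DeclareMathOperator{\BExt}{\mathbf{Ext}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
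\DeclareMathOperator{\Fr}{Fr}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Spectral Sequences for Arbitrary Universes]
{Hyper-Tor and Hyper-Ext Spectral Sequences for Compact Lie Groups and
Arbitrary Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Hyper-Tor and Hyper-Ext spectral sequences of Lewis and
Mandell from finite groups and complete universes to all compact Lie
groups and all universes. The $E^2$-terms depend only on homotopy
Mackey functors. For every finite group and every universe, they are
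ordinary $\Tor$ and $\Ext$ in an explicit enlargement of the category
of Mackey functors. We also determine exactly the groups and universes
for which the original theorems hold with no change of $E^2$-term.
\end{abstract}

\maketitle

\section*{Introduction}

The homotopy groups of smash products and function spectra over an
$S$-algebra $R$ are computed by the $\Tor$ and $\Ext$ spectral
sequences of EKMM~\cite{EKMM}. Lewis and Mandell~\cite{LM} found their
equivariant form, in which homotopy groups are replaced by homotopy
Mackey functors. Their theorems have two hypotheses: the group $G$ is
finite, and the universe $U$ on which $R$ is indexed is complete. In
this paper we remove both.

The two hypotheses make the orbits $G/H_+$ self-dual. It follows that
$R\sma G/H_+$ has projective homotopy and that projective modules are
flat, and the construction in~\cite{LM} rests on these facts.
Lewis~\cite{Lflat} showed that projective Mackey functors need not be
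flat when either hypothesis is dropped, and he identified this as an
obstacle to universal coefficient and K\"unneth theorems. The later
K\"unneth spectral sequences of Barwick, Glasman and Shah~\cite{BGS}
and of Liang~\cite[3.24]{Liang} apply in more general categories, but
they still impose a duality hypothesis on the projective generators.
For groups of positive dimension there are spectral sequences for
particular theories, such as Borel cohomology~\cite{Greenlees}.

Let $G$ be any compact Lie group and $U$ any $G$-universe. We grade
Mackey functors either over $\Z$ or over the subgroup $RO(G;U)$ of
$RO(G)$ generated by the subrepresentations of $U$. A graded Mackey
functor $\m M$ has a graded Eilenberg--Mac\,Lane spectrum $\EM\m M$.
For a graded Mackey functor ring $\m R$, a right module $\m N$, and
left modules $\m L$ and $\m M$, put
\[
\BTor_s^{\m R}(\m N,\m M)=\mpi_s(\EM\m N\sma_{\EM\m R}\EM\m M),\qquad
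\BExt^s_{\m R}(\m L,\m M)=\mpi_{-s}F_{\EM\m R}(\EM\m L,\EM\m M).
\]
For $s=0$ these are the box product $\m N\bx_{\m R}\m M$ and the
function object $\langle\m L,\m M\rangle^{\m R}$. We write $\m R$,
$\m M$, and so on for the graded homotopy Mackey functors of spectra
$R$, $M$.

\begin{main}[Hyper-Tor and Hyper-Ext Spectral Sequences]\label{thmA}
Let $G$ be a compact Lie group and $R$ an $S$-algebra indexed on any
$G$-universe. Let $L$ and $M$ be left $R$-modules and $N$ a right
$R$-module. In each of the two gradings there are natural spectral
sequences of Mackey functors
\begin{align*}
E^2_{s,\alpha}=\BTor^{\m R}_{s,\alpha}(\m N,\m M)
&\quad\Longrightarrow\quad \mpi_{s+\alpha}(N\sma_RM),\\
E_2^{s,\alpha}=\BExt_{\m R}^{s,\alpha}(\m L,\m M)
&\quad\Longrightarrow\quad \mpi_{-s-\alpha}F_R(L,M).
\end{align*}
The first converges strongly and the second conditionally. Their edge
homomorphisms are the canonical maps
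$\m N\bx_{\m R}\m M\to\mpi_*(N\sma_RM)$ and
$\mpi_*F_R(L,M)\to\langle\m L,\m M\rangle^{\m R}$. A weak bimodule
structure on either argument makes them spectral sequences of
$\m R$-modules. Composition induces a pairing of Hyper-Ext spectral
sequences.
\end{main}

In the $\Z$-graded case, no smaller Hyper-Tor $E^2$-term can depend
only on $\m R$, $\m N$ and $\m M$ (Remark~\ref{minimal}). The proof of
Theorem~\ref{thmA} uses the familiar method of multiplicative
Whitehead towers~\cite{Dugger,Balderrama,Antieau}. Most of our work
goes into identifying the $E^2$-terms.

Call $K\le H$ \emph{admissible in $H$} if $K$ is the isotropy group in
$H$ of a vector of $U$, and call an $H$-set admissible if its isotropy
groups are. For finite $G$, a \emph{relative Mackey functor} consists
of a Mackey functor on the finite admissible $H$-sets for each
$H\le G$, together with compatible maps for restriction and
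conjugation (Definition~\ref{reldef}). It therefore has a value at
each pair $(K,H)$ with $K$ admissible in $H$. A Mackey functor $\m M$
determines a relative Mackey functor $\iota\m M$ whose value at
$(K,H)$ is $\m M(G/K)$.

\begin{main}[Algebraic $E^2$-terms]\label{thmB}
Let $G$ be finite and $U$ arbitrary. Relative Mackey functors form a
closed symmetric monoidal abelian category with enough projectives,
all of them flat. The functor $\iota$ is exact, fully faithful and
strong symmetric monoidal. In each grading there are natural
isomorphisms
\[
\iota\BTor_s^{\m R}(\m N,\m M)\iso
\Tor_s^{\iota\m R}(\iota\m N,\iota\m M),\qquad
\iota\BExt^s_{\m R}(\m L,\m M)\iso
\Ext^s_{\iota\m R}(\iota\m L,\iota\m M),
\]
where the right-hand sides are ordinary derived functors, computed by
resolving either variable.
\end{main}

For finite groups, then, the theorems of~\cite{LM} hold in every
universe, provided that resolutions are formed among relative Mackey
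functors. The situation resembles that of quasi-coherent sheaves,
whose derived functors are computed among all sheaves of modules.

It remains to ask when the enlargement is unnecessary. By the
\emph{classical} $\Tor$ and $\Ext$ we mean those formed in the
category of $\m R$-modules itself, by resolving either variable or
both. The next theorem holds for each of these conventions. Let $G_U$
be the kernel of the action of $G$ on $U$, let $\fg$ be the Lie algebra
of $G$, and consider two conditions.
\begin{itemize}
\item[(E)] If $K$ is admissible in $G$ and is normal of prime index in
a subgroup $J$, then $J$ is admissible in $G$.
\item[(F)] For every $g\in G\smallsetminus G_U$, the group
$\langle g\rangle\cap G_U$ fixes no nonzero vector of $\fg$.
\end{itemize}

\begin{main}[Range of the classical $E^2$-terms]\label{thmC}
Let $G$ be a compact Lie group and $U$ a $G$-universe.
\begin{enumerate}
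\item[(a)] If \textup{(E)} and \textup{(F)} hold, then $\BTor$ is the
classical $\Tor$ in both gradings. Otherwise there are $R$, $N$, $M$
for which no $\Z$-graded spectral sequence with classical $E^2$-term
converges strongly to $\mpi_*(N\sma_RM)$.
\item[(b)] If $G$ is finite and \textup{(E)} holds, then $\BExt$ is the
classical $\Ext$ in both gradings. Otherwise there are $R$, $L$, $M$
for which no $\Z$-graded spectral sequence with classical $E_2$-term
converges conditionally to $\mpi_{-*}F_R(L,M)$.
\end{enumerate}
\end{main}

For a complete universe, both criteria say that $G$ is finite. For a
finite solvable group, (E) says that every subgroup containing $G_U$
is admissible. In general (E) is strictly weaker than this, and the
classical spectral sequences can exist for a faithful universe in
which not every orbit embeds (Example~\ref{A7}). Lewis's non-flat
projectives for finite groups~\cite{Lflat} arise from subgroups that
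violate a condition of type (E). Part~(a) shows in particular that (E)
suffices for flatness.

\begin{remark}
Two questions are left open. When $\dim G>0$, we describe $\BTor$
algebraically only at subgroups acting on $U$ through a finite quotient
(Corollary~\ref{local}), and we give no algebraic description of
$\BExt$. Also, the counterexamples in Theorem~\ref{thmC} are
$\Z$-graded. We do not decide whether the $RO(G;U)$-graded classical
spectral sequences, taken alone, exist in further cases.
\end{remark}

\subsection*{Organization}
Section~\ref{secuct} records the resulting universal coefficient and
K\"unneth theorems. Section~\ref{secfun} gives the formal properties of
$\BTor$ and $\BExt$, and Section~\ref{secss} proves Theorem~\ref{thmA}.
In Section~\ref{secadm} we show that approximation by admissible cells
preserves smash products. This leads to the proof of
Theorem~\ref{thmB} in Section~\ref{secrel}. The positive and negative
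halves of Theorem~\ref{thmC} occupy Sections~\ref{secpos}
and~\ref{secneg}.

\subsection*{Notation and conventions}
Subgroups are closed, and $H_U=H\cap G_U$. The admissible subgroups of
$H$ are the intersections with $H$ of the admissible subgroups of $G$.
They include $H$ and are closed under conjugation. Since
$U\iso U\oplus U$ and closed subgroups satisfy the descending chain
condition, they are closed under arbitrary intersections. The smallest
is $H_U$.

We write $\cS^H$ for the symmetric monoidal stable $\infty$-category of
orthogonal $H$-spectra indexed on $U$. An $S$-algebra is an associative
algebra in $\cS^G$, all constructions are derived, and $F_R(L,-)$ is
right adjoint to $L\sma(-)$. As in~\cite{LM}, a weak bimodule is a
module with an action of $R$ on the other side in the homotopy category
of modules. We omit $\Sigma^\infty$ from the notation. We use the
following standard facts~\cite{LMS,MM,Lsplit}; for the last, see
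also~\cite{BH}.
\begin{itemize}
\item[(S1)] The orbits $H/K_+$ are compact generators of $\cS^H$, and
suspension spectra are connective. Stable maps from a finite based
$H$-CW complex $X$ to a based $H$-CW complex $Y$ are given by
$\operatorname{colim}_{V\subset U}[S^V\sma X,S^V\sma Y]^H$.
\item[(S2)] Restriction $\cS^G\to\cS^H$ is symmetric monoidal and
preserves colimits. It has a left adjoint $G_+\sma_H(-)$ satisfying the
projection formula. Both functors commute with $\Sigma^\infty$.
\item[(S3)] If $H/H_U$ is finite, then finite admissible $H$-sets are
self-dual. For two such sets, $[Z_+,Z'_+]^H$ is the Grothendieck group
of spans $Z\leftarrow Z''\to Z'$ of finite admissible $H$-sets, and
composition is given by pullback.
\end{itemize}
Compact smooth $H$-manifolds are given $H$-CW structures
by~\cite{Illman}.

\subsection*{Grading conventions}
The grading group is $\Lambda=\Z\oplus\Lambda'$, where $\Lambda'$ is
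either zero or free on the nontrivial irreducible summands of $U$. The
space $\operatorname{Pic}$ of invertible objects of $\cS^G$ is an
infinite loop space. The sphere of each basis element of $\Lambda$
gives a loop in $B\operatorname{Pic}$, and the product of these loops
is a map $B\Lambda\to B\operatorname{Pic}$. Looping it gives a monoidal
functor $\alpha\mapsto S^\alpha$, which we fix. We never need it to be
symmetric. We put $\mpi_\alpha X=\mpi_0(S^{-\alpha}\sma X)$, and we
write $\BTor_{s,\alpha}=(\BTor_s)_\alpha$ and
$\BExt^{s,\alpha}=(\BExt^s)_{-\alpha}$. Convergence is meant at each
orbit and for each coset of $\Z$ in $\Lambda$, in the sense of
Boardman~\cite{Boardman}.

\section{Universal coefficient and K\"unneth theorems}\label{secuct}

Let $G$, $U$ and $R$ be as in Theorem~\ref{thmA}. For $G$-spectra $E$
and $X$ indexed on $U$, write $\m E_*X=\mpi_*(X\sma E)$ and
$\m E^*X=\mpi_{-*}F(X,E)$. There are natural equivalences
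$(X\sma R)\sma_RM\simeq X\sma M$ and $F_R(R\sma X,M)\simeq F(X,M)$, and
both $X\sma R$ and $R\sma X$ are bimodules. Theorem~\ref{thmA}
therefore has the following special case.

\begin{thm}[Universal Coefficients]
For a $G$-spectrum $X$ and a left $R$-module $M$, there are natural
spectral sequences of $\m R$-modules
\[
\BTor^{\m R}_{s,\alpha}(\m R_*X,\m M)\Longrightarrow\m M_{s+\alpha}X,
\qquad
\BExt_{\m R}^{s,\alpha}(\m R_*X,\m M)\Longrightarrow\m M^{s+\alpha}X,
\]
converging strongly and conditionally, respectively.
\end{thm}

The choices $M=R\sma Y$ and $M=F(Y,R)$ give the next result.

\begin{thm}[K\"unneth]
For $G$-spectra $X$ and $Y$, there are natural spectral sequences of
$\m R$-modules
\begin{align*}
\BTor^{\m R}_{s,\alpha}(\m R_*X,\m R_*Y)
&\Longrightarrow\m R_{s+\alpha}(X\sma Y),\\
\BExt_{\m R}^{s,\alpha}(\m R_*X,\m R^{-*}Y)
&\Longrightarrow\m R^{s+\alpha}(X\sma Y),
\end{align*}
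converging strongly and conditionally, respectively.
\end{thm}

When $G$ is finite, Theorem~\ref{thmB} makes all four $E^2$-terms
algebraic. The corresponding results of~\cite[\S1]{LM} allow $X$ and
$Y$ to be indexed on an incomplete universe, but require the theories
$R$ and $M$ to be indexed on a complete one.

\section{Tor and Ext for graded Mackey functor modules}\label{secfun}

We will use $\BTor$ and $\BExt$ in several categories, so we define
them in a setting that covers all of these.

\begin{defn}
Let $\cE$ be a presentably symmetric monoidal stable $\infty$-category
with a set $\cP$ of compact generators. Put
$(\mpi_nX)(P)=[\Sigma^nP,X]$ for $P\in\cP$, and call $X$ connective if
$\mpi_nX=0$ for $n<0$. We call $\cE$ a \emph{Mackey context} if the
unit, the objects of $\cP$, and their pairwise smash products are
connective.
\end{defn}

A Mackey context is the category of modules over a connective spectral
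category~\cite{SS}. It thus has the usual $t$-structure
(cf.~\cite[7.1.1.13]{HA}), whose connective part is generated by $\cP$
under colimits and extensions. The heart is the category of additive
contravariant functors on the homotopy category of $\cP$, and we write
$\EM$ for its inclusion. Connective objects are closed under $\sma$.
Hence the heart is closed symmetric monoidal under
$\m M\bx\m N=\mpi_0(\EM\m M\sma\EM\m N)$, the functor $\mpi_0$ is
symmetric monoidal on connective objects, and $\EM$ is lax symmetric
monoidal. For $\cS^G$, with the orbits as generators, the heart is the
category of Mackey functors for $G$ and $U$ with its usual box
product~\cite{Lflat}. Its unit is $\m B=\mpi_0S$.

Give $\Gr_\Lambda\cE=\Fun(\Lambda,\cE)$ the Day convolution product and
the degreewise $t$-structure. Rings and modules in its heart are the
same as algebras and modules in $\Gr_\Lambda\cE$ whose underlying
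objects lie in the heart. The formulas of the introduction now define
$\BTor$ and $\BExt$ in any Mackey context.

\begin{prop}\label{formal}
The functors $\BTor_s$ and $\BExt^s$ vanish for $s<0$, and for $s=0$
they are $\bx_{\m R}$ and $\langle-,-\rangle^{\m R}$. They have long
exact sequences in each variable. The functor $\BTor_s$ preserves sums,
and $\BExt^s$ takes sums in its first variable to products.
\end{prop}

\begin{proof}
The relative smash product is the realization of a bar construction
with connective terms. It is therefore connective, and its $\mpi_0$ is
the coequalizer defining $\bx_{\m R}$. For connective $X$, the space of
maps $X\to F_{\EM\m R}(\EM\m L,\EM\m M)$ is the discrete set
$\Hom_{\m R}(\m L\bx\mpi_0X,\m M)$. This identifies $\BExt^s$ for
$s\le0$. Finally, $\EM$ preserves sums and takes short exact sequences
to cofiber sequences, and $\mpi_n$ preserves sums and products.
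\end{proof}

\begin{lem}\label{transport}
A $t$-exact, colimit-preserving, symmetric monoidal functor between
Mackey contexts commutes with $\BTor$. If it also preserves limits and
function objects, then it commutes with $\BExt$.
\end{lem}

\begin{proof}
Such a functor commutes with $\EM$, with $\mpi_s$, and with bar
constructions. Under the additional hypotheses it preserves graded
function objects. The comparison map for $F_{\EM\m R}(X,Y)$ is then an
equivalence when $X$ is a free module. Both sides take colimits in $X$
to limits, so it is always an equivalence.
\end{proof}

The next statement isolates the part played by duality in~\cite{LM}.

\begin{prop}\label{flat}
Suppose that $P\sma(-)$ is $t$-exact for each $P\in\cP$, and that each
$P\sma P'$ is a finite wedge of objects of $\cP$. Then projective
$\m R$-modules are flat, and $\BTor$ and $\BExt$ are the derived
functors of $\bx_{\m R}$ and $\langle-,-\rangle^{\m R}$ in either
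variable.
\end{prop}

\begin{proof}
Every projective left module is a summand of a sum of shifts of modules
$\m R\bx\mpi_0P$, and $\EM(\m R\bx\mpi_0P)\simeq\EM\m R\sma P$ by
$t$-exactness. For $s>0$ we get
\begin{gather*}
\BTor_s^{\m R}(\m N,\m R\bx\mpi_0P)=\mpi_s(\EM\m N\sma P)=0,\\
\BExt^s_{\m R}(\m R\bx\mpi_0P,\m M)(P')=[P\sma P',\Sigma^s\EM\m M]=0.
\end{gather*}
Right modules are treated in the same way. The long exact sequences now
show that projectives are flat and that both functors are computed by
projective resolutions. If $\m I$ is injective, then
$\langle-,\m I\rangle^{\m R}(P')=\Hom_{\m R}(-\bx\mpi_0P',\m I)$ is
exact in each degree. Hence $\BExt^s(-,\m I)=0$ for $s>0$, and
injective resolutions also compute $\BExt$.
\end{proof}

\section{The spectral sequences}\label{secss}

In this section we prove Theorem~\ref{thmA}. Let
$\Fil=\Fun(\Z^{\mathrm{op}}\times\Lambda',\cS^G)$, with Day
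convolution, where $\Z$ is ordered and $\Lambda'$ is discrete. Define
$\gr\colon\Fil\to\Gr_\Lambda\cS^G$ by
\[
(\gr X)_{t+\gamma}=S^{-t}\sma\bigl(X(t,\gamma)/X(t+1,\gamma)\bigr).
\]
This functor preserves limits and colimits. It is monoidal because the
usual associated graded functor is monoidal~\cite{GP}, and so is
$t\mapsto S^{-t}$. Call $X$ \emph{diagonally connective} if each
$X(t,\gamma)$ is $t$-connective. Such objects form the connective part
of a $t$-structure on $\Fil$. They include the unit and are closed under
smash products.

The spheres $S^{-\gamma}$ form an algebra $\Pi$ in
$\Gr_{\Lambda'}\cS^G$. For $X\in\cS^G$, let $W_\infty X$ be $\Pi\sma X$,
regarded as constant in $t$. Let $WX$ be its diagonally connective
cover, so that
\[
(WX)(t,\gamma)=\tau_{\ge t}(S^{-\gamma}\sma X).
\]
Both $W_\infty$ and the connective cover functor are lax monoidal, and
hence so is $W$. Moreover $\gr WX\simeq\EM\mpi_*X$, compatibly with
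products. Put
\[
T(N,M)=WN\sma_{WR}WM,\qquad D(L,M)=F_{WR}(WL,WM).
\]

\begin{prop}\label{filt}
The objects $T=T(N,M)$ and $D=D(L,M)$ have the following properties.
\begin{enumerate}
\item[(a)] $\gr T\simeq\EM\m N\sma_{\EM\m R}\EM\m M$. Each
$T(t,\gamma)$ is $t$-connective, and the colimit over $t$ is
$S^{-\gamma}\sma(N\sma_RM)$.
\item[(b)] $\gr D\simeq F_{\EM\m R}(\EM\m L,\EM\m M)$ and
$\lim_tD(t,\gamma)\simeq0$. There are compatible maps
$D(t,\gamma)\to S^{-\gamma}\sma F_R(L,M)$ whose cofibers have no
homotopy in degrees $\ge t$.
\end{enumerate}
\end{prop}

\begin{proof}
The first two claims of (a) follow from the bar construction. The
colimit over $t$ is a monoidal functor taking $WX$ to $\Pi\sma X$. It
takes $T$ to
\[
(\Pi\sma N)\sma_{\Pi\sma R}(\Pi\sma M)
\simeq(\Pi\sma_\Pi\Pi)\sma(N\sma_RM)\simeq\Pi\sma(N\sma_RM).
\]

For (b), let $P[t,\gamma]\in\Fil$ be freely generated by a $G$-spectrum
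$P$ in position $(t,\gamma)$. Consider the $WR$-modules $X$ for which
$F_{WR}(X,WM)$ has limit zero and
\[
\gr F_{WR}(X,WM)\longrightarrow F_{\gr WR}(\gr X,\gr WM)
\]
is an equivalence. They are closed under colimits. They include the
modules $WR\sma P[t,\gamma]$, for which the function object is a
reindexing of $F(P,WM)$. Hence they include $WL$.

Adjunction gives
\[
F_{WR}(WL,W_\infty M)(t,\gamma)
\simeq F_{\Pi\sma R}(\Pi\sma L,\Pi\sma M)_\gamma
\simeq S^{-\gamma}\sma F_R(L,M).
\]
The cofiber in question is thus $F_{WR}(WL,W_\infty M/WM)(t,\gamma)$.
Its $n$-th homotopy group at an orbit $P$ consists of the homotopy
classes of $WR$-module maps
\[
WL\sma\Sigma^nP[t,\gamma]\longrightarrow W_\infty M/WM.
\]
For $n\ge t$ the source and $WR$ are diagonally connective, while the
target is $(-1)$-truncated in the same $t$-structure. The bar
resolution of the source shows that the mapping space is contractible.
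\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply $\mpi_*$ to the filtered spectra $T(-,\gamma)$ and $D(-,\gamma)$,
and number the first page of each exact couple as page $2$. Then
\begin{align*}
E^2_{s,t+\gamma}&=\mpi_{s+t}\bigl(T(t,\gamma)/T(t+1,\gamma)\bigr)
=\BTor^{\m R}_{s,t+\gamma}(\m N,\m M),\\
E_2^{s,-t-\gamma}&=\mpi_{t-s}\bigl(D(t,\gamma)/D(t+1,\gamma)\bigr)
=\BExt_{\m R}^{s,-t-\gamma}(\m L,\m M).
\end{align*}
The differentials have bidegrees $(-r,r-1)$ and $(r,1-r)$, and
Proposition~\ref{filt} identifies the colimits. Since
$\mpi_nT(t,\gamma)=0$ for $t>n$, the first spectral sequence converges
strongly~\cite[6.1]{Boardman}. Since $\lim_tD(t,\gamma)\simeq0$, the
second converges conditionally~\cite[5.10]{Boardman}.

The edge homomorphism of the first is induced by $WN\sma WM\to T$, and
so is the canonical map. For the second, evaluation gives
$WL\sma WF_R(L,M)\to WM$. Its adjoint $WF_R(L,M)\to D$ is an
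equivalence on colimits, and on $\gr$ it induces the canonical map to
$\langle\m L,\m M\rangle^{\m R}$. That map is therefore the edge
homomorphism.

A pairing of filtered objects induces a pairing of spectral sequences,
compatible with the pairings of associated graded objects and of
colimits; see \cite{Dugger} and \cite[\S8]{Antieau}. Composition
$D(L',L)\sma D(L,M)\to D(L',M)$ thus pairs the Hyper-Ext spectral
sequences. The lax monoidal structure of $W$ gives associative and
unital maps
\begin{gather*}
T(N,M)\sma WX\to T(N,M\sma X),\qquad WX\sma T(N,M)\to T(X\sma N,M),\\
D(L,M)\sma WX\to D(L,M\sma X).
\end{gather*}
With $X=R$, these turn a weak bimodule structure on $M$ into a right
action of $\m R$, and one on $N$ into a left action. A weak bimodule
structure on $L$ gives a map $WR\to WF_R(L,L)\to D(L,L)$ of homotopy
monoids, and hence a left action by composition.
\end{proof}

\begin{rem}\label{minimal}
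Take $\Lambda=\Z$. The functor $X\mapsto\bigvee_tS^t\sma X_t$ from
graded spectra to spectra is monoidal and preserves colimits. Applied
to $\EM\m R$, $\EM\m N$ and $\EM\m M$, it realizes any prescribed ring
and modules by spectra $R$, $N$, $M$ with
\[
\mpi_n(N\sma_RM)\iso\bigoplus_{s+t=n}\BTor^{\m R}_{s,t}(\m N,\m M).
\]
Suppose that some strongly convergent spectral sequence for
$\mpi_*(N\sma_RM)$ has an $E^2$-term depending only on $\m R$, $\m N$
and $\m M$. That term must then have an associated graded of this sum
as a subquotient in total degree $n$.
\end{rem}

\section{Admissible cells and the smash product}\label{secadm}

Fix $H\le G$, and let $\cA^H\subset\cS^H$ be the localizing subcategory
generated by the admissible orbits. A product of admissible orbits has
admissible isotropy groups, so $\cA^H$ is closed under $\sma$. It is a
Mackey context with the admissible orbits as generators. Let
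$\Gamma\colon\cS^H\to\cA^H$ be right adjoint to the inclusion. Its
kernel $\cN^H$ consists of the $X$ with $\pi_*^KX=0$ for all admissible
$K$. For an $H$-CW complex $Y$, we also write $\Gamma Y\to Y$ for a map
from a complex with admissible cells that is an equivalence on
$K$-fixed points for all admissible $K$. The usual process of attaching
cells produces such a map.

\begin{prop}\label{gamma}
The category $\cN^H$ is generated, as a localizing subcategory, by the
based $H$-CW complexes $C$ such that $C^K$ is contractible for all
admissible $K$. It is an ideal for the smash product. The functor
$\Gamma$ is $t$-exact, preserves colimits, and is strong symmetric
monoidal. Moreover, $\Gamma(Y_+)\simeq(\Gamma Y)_+$.
\end{prop}

\begin{proof}
The functor $\Gamma$ does not change homotopy groups at admissible
subgroups, so it is $t$-exact and preserves colimits. Let $\cN'$ be the
localizing subcategory generated by the complexes $C$. The class of
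these complexes is closed under smashing with any based $H$-CW complex,
so $\cN'$ is an ideal.

If $K$ is admissible and $V\subset U$, then all cells of
$S^V\sma H/K_+$ are admissible. Every map from this complex to one of
the complexes $C$ is therefore null-homotopic. By (S1), it follows that
$\cN'\subset\cN^H$. The cofiber of $(\Gamma Y)_+\to Y_+$ is one of the
complexes $C$, and this identifies $\Gamma(Y_+)$. The exact functor
$X\mapsto X/\Gamma X$ preserves colimits and takes orbits into $\cN'$,
so all its values lie in $\cN'$. It is the identity on $\cN^H$, whence
$\cN^H=\cN'$.

Finally, the map $\Gamma X\sma\Gamma X'\to X\sma X'$ has its source in
$\cA^H$ and its cofiber in the ideal $\cN^H$. Thus
$\Gamma X\sma\Gamma X'\simeq\Gamma(X\sma X')$. Also $\Gamma S=S$.
\end{proof}

For a Mackey functor $\m M$ on $G$, let $\m M|_H$ denote its image in
the heart of $\cA^H$ under restriction followed by $\Gamma$. Thus
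$\m M|_H(H/K)=\m M(G/K)$ for $K$ admissible in $H$.

Suppose that $H/H_U$ is finite. By (S3), this heart is the category of
additive functors on the category of spans of finite admissible
$H$-sets. For such sets,
\[
[\Sigma^nZ'_+,Z_+\sma X]^H\iso[\Sigma^n(Z'\times Z)_+,X]^H,
\]
so $Z_+\sma(-)$ is $t$-exact on $\cA^H$. Lemma~\ref{transport} and
Proposition~\ref{flat} give the following description.

\begin{cor}\label{local}
If $H$ acts on $U$ through a finite quotient, then
\[
\BTor_s^{\m R}(\m N,\m M)|_H\iso\Tor_s^{\m R|_H}(\m N|_H,\m M|_H),
\]
where the right side is formed among Mackey functors on the finite
admissible $H$-sets.
\end{cor}

\section{Relative Mackey functors}\label{secrel}

Throughout this section $G$ is finite. To prove Theorem~\ref{thmB} we
assemble the categories $\cA^H$ into a single Mackey context, and show
that $\cS^G$ embeds in it compatibly with smash products and function
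objects.

A $G$-set over an orbit $T=G/H$ is the same as an $H$-set, and we call
it admissible if that $H$-set is. Let $\mathfrak B_T$ be the additive
category of spans of finite admissible $G$-sets over $T$. Pullback
along a map of orbits $f\colon T\to T'$ gives a functor
$f^*\colon\mathfrak B_{T'}\to\mathfrak B_T$.

\begin{defn}\label{reldef}
The category $\mathfrak C$ has as objects the pairs $(Z,T)$, where $T$
is an orbit and $Z\in\mathfrak B_T$. Its morphism groups are
\[
\mathfrak C\bigl((Z,T),(Z',T')\bigr)
=\bigoplus_{f\colon T\to T'}\mathfrak B_T(Z,f^*Z'),
\]
with composition $(f',b')\circ(f,b)=(f'f,f^*b'\circ b)$. A
\emph{relative Mackey functor} is an additive contravariant functor
from $\mathfrak C$ to abelian groups. Box products are formed
separately on each $\mathfrak B_T$. For a Mackey functor $\m M$, we put
$(\iota\m M)(Z,T)=\m M(Z)$, where $(f,b)$ acts through the span $b$
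followed by the projection $f^*Z'\to Z'$.
\end{defn}

For $T=G/H$, write $\cS^T$, $\cA^T$ and $\cN^T$ for $\cS^H$, $\cA^H$ and
$\cN^H$. Regarding $H$-spectra as spectra with an action of the
translation groupoid of $T$ makes $\cS^T$ a contravariant functor of
$T$, with symmetric monoidal transition functors $f^*$. Let $\cL$ be
its lax limit. An object of $\cL$ is a family $X_T\in\cS^T$ with
coherent maps $f^*X_{T'}\to X_T$. This is a presentable stable
$\infty$-category in which limits, colimits and smash products are
formed separately for each $T$. We refer to Linskens, Nardin and
Pol~\cite{LNP} for lax limits of symmetric monoidal
$\infty$-categories; they use such limits to describe global spectra.

Evaluation at $T'$ has a left adjoint $\Fr_{T'}$, given by
\[
(\Fr_{T'}Y)_T=\bigvee_{f\colon T\to T'}f^*Y.
\]
The functor $c=\Fr_{G/G}$ sends a $G$-spectrum to the family of its
restrictions. It is symmetric monoidal and preserves limits and
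colimits. It therefore has a left adjoint $\lambda\colon\cL\to\cS^G$,
and composing adjunctions gives $\lambda\Fr_{G/H}Y\simeq G_+\sma_HY$.

Let $\cD\subset\cL$ consist of the families with $X_T\in\cA^T$ for all
$T$. The objects $P(Z,T)=\Fr_TZ_+$, for $(Z,T)\in\mathfrak C$, are
compact generators of $\cD$.

\begin{prop}\label{Dcontext}
The category $\cD$ is a Mackey context that satisfies the hypotheses of
Proposition~\ref{flat}. Its heart is the category of relative Mackey
functors.
\end{prop}

\begin{proof}
By adjunction,
\[
[\Sigma^nP(Z,T),P(Z',T')]
=\bigoplus_{f\colon T\to T'}[\Sigma^nZ_+,f^*Z'_+]^T.
\]
This vanishes for $n<0$. For $n=0$, (S3) identifies it with the
morphism group in $\mathfrak C$. The $t$-structure on $\cD$ is defined
separately in each $\cA^T$. Each component of $P(Z,T)$ is a finite
admissible set, so smashing with $P(Z,T)$ is $t$-exact. Finally,
comparison of components gives
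\[
P(Z,T)\sma P(Z',T')\simeq
\bigvee_{T''}P\bigl((Z\times Z')|_{T''},T''\bigr),
\]
where $T''$ runs over the orbits of $T\times T'$.
\end{proof}

Let $\Gamma\colon\cL\to\cD$ be right adjoint to the inclusion. Mapping
out of the objects $P(Z,T)$ shows that $(\Gamma X)_T\simeq\Gamma(X_T)$.
By Proposition~\ref{gamma}, the composite
\[
\iota=\Gamma c\colon\cS^G\longrightarrow\cD
\]
is symmetric monoidal, is $t$-exact, and preserves colimits. It is
right adjoint to $\lambda|_{\cD}$, so it preserves limits as well. On
hearts it is the functor $\iota$ of Definition~\ref{reldef}. To treat
function objects we need the following lemma.

\begin{lem}\label{kill}
If $X\in\cL$ and $X_T\in\cN^T$ for all $T$, then $\lambda X\simeq0$.
\end{lem}

\begin{proof}
Let $E_H$ be the universal $H$-space for the family of proper subgroups
of $H$, and let $\widetilde E_H$ be the cofiber of $(E_H)_+\to S^0$. We
first show that for \emph{every} $X\in\cL$ the unit $X\to c\lambda X$
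induces an equivalence of $H$-spectra
\[
\widetilde E_H\sma X_{G/H}\longrightarrow\widetilde E_H\sma\lambda X.
\]
Both sides are exact and preserve colimits. We may therefore take
$X=\Fr_TZ_+$, where $Z$ is any finite $G$-set over $T$, since these
objects generate $\cL$. Then $\lambda X=Z_+$. Maps $G/H\to T$
correspond to points of $T^H$, and the unit at $G/H$ is the inclusion
of the part of $Z$ lying over $T^H$. The complement of that part has no
$H$-fixed points, so its smash product with $\widetilde E_H$ is
trivial. This proves the claim.

The generators $C$ of $\cN^H$ in Proposition~\ref{gamma} have $C^H$
contractible, so $\widetilde E_H\sma C$ is $H$-contractible. For $X$ as
in the statement, we conclude that
$\widetilde E_H\sma\lambda X\simeq0$ for every $H$. If $\lambda X$
restricts to zero on all proper subgroups of $H$, then also
$(E_H)_+\sma\lambda X\simeq0$, and so $\lambda X$ restricts to zero on
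$H$. Induction on the order of $H$ finishes the proof.
\end{proof}

\begin{prop}\label{closed}
The functor $\iota\colon\cS^G\to\cD$ is fully faithful and preserves
function objects.
\end{prop}

\begin{proof}
For $X\in\cS^G$ and $A\in\cD$, consider the maps
\[
\lambda(\iota X\sma A)\longrightarrow\lambda(cX\sma A)
\longrightarrow X\sma\lambda A.
\]
Each $\cN^T$ is an ideal, so Lemma~\ref{kill} applies to the cofiber of
$\iota X\sma A\to cX\sma A$. The first map is thus an equivalence. When
$A=\Fr_{G/H}Y$, we have $cX\sma A\simeq\Fr_{G/H}(X\sma Y)$, and the
second map is the projection formula (S2). Passing to colimits shows
that it is an equivalence for all $A$. Consequently the canonical map
$\iota F(X,X')\to F(\iota X,\iota X')$ induces equivalences
\[
\Map(A,\iota F(X,X'))\simeq\Map(X\sma\lambda A,X')
\simeq\Map(\iota X\sma A,\iota X'),
\]
and so is an equivalence. The unit of $\cD$ is $\Fr_{G/G}S$, and
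$\lambda$ takes it to $S$. Taking it for $A$ gives full faithfulness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{closed} and Lemma~\ref{transport}, $\iota$ commutes
with $\BTor$ and $\BExt$. By Propositions~\ref{Dcontext}
and~\ref{flat}, these functors in $\cD$ are the ordinary derived
functors, and projectives in its heart are flat. The functor on hearts
is exact, fully faithful and symmetric monoidal because $\iota$ is
$t$-exact, fully faithful and symmetric monoidal.
\end{proof}

\section{Universes for which the classical functors suffice}
\label{secpos}

We now prove the positive statements of Theorem~\ref{thmC}. The group
$G$ is again a compact Lie group.

Condition (E) passes from $G$ to any subgroup $H$. Indeed, let $K$ be
admissible in $H$ and normal of prime index in $J\le H$. Let $\bar K$
be the smallest admissible subgroup of $G$ containing $K$. Then
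$\bar K\cap H=K$, and $J$ normalizes $\bar K$. Since
$J\bar K/\bar K\iso J/K$, the group $J\bar K$ is admissible in $G$.
Hence $J=J\bar K\cap H$ is admissible in $H$.

The main step adapts Dress's analysis~\cite{Dress} of the prime ideals
of the Burnside ring.

\begin{prop}\label{dress}
Suppose that \textup{(E)} holds and that $H/H_U$ is finite. For every
finite $H$-set $Y$, admissible or not, the functor $\Gamma Y_+\sma(-)$
is $t$-exact on $\cA^H$.
\end{prop}

\begin{proof}
Replacing $Y$ by $Y^{H_U}$ does not change $\Gamma Y$. We may therefore
assume that all subgroups in the argument contain $H_U$. For such a
subgroup $K$, let $O^p(K)$ be the smallest normal subgroup of $K$ that
contains $H_U$ and has $p$-power index.

By (S3), $A=\pi_0^HS$ is the Burnside ring of finite admissible
$H$-sets. The marks $\phi_K(Z)=|Z^K|$, for admissible $K$, embed $A$ in
a finite product of copies of $\Z$. This is an integral extension, so
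every maximal ideal of $A$ has the form $\fm(K,p)=\phi_K^{-1}(p\Z)$.

If $K$ is normal of index $p$ in $J$, then
$\phi_K\equiv\phi_J\pmod p$ and $O^p(K)=O^p(J)$. By (E), any admissible
$K$ can be enlarged by such steps to an admissible $K^+$ whose index in
its normalizer is prime to $p$. Then $\fm(K,p)=\fm(K^+,p)$, and this
ideal does not contain $[H/K^+]$. If $J$ and $K$ are admissible and
$\fm(J,p)=\fm(K,p)$, it follows that $J^+$ has a fixed point on $H/K^+$
and conversely. Thus $J^+$ and $K^+$ are conjugate, and we have shown
that
\[
\fm(J,p)=\fm(K,p)\quad\Longrightarrow\quad
O^p(J)\text{ is conjugate to }O^p(K).\tag{$*$}
\]

Let $M$ lie in the heart of $\cA^H$ and let $s>0$. It suffices to show
that $h(Y)=\mpi_s(\Gamma Y_+\sma M)_{\fm}$ vanishes for every maximal
ideal $\fm$. Write $\fm=\fm(K,p)$ with $K=K^+$. The composite
$S\to H/K_+\to S$ is $[H/K]$, which is a unit at $\fm$. Hence $h(Y)$ is
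a retract of $h(H/K\times Y)$, and we may assume that $Y=H/J$ with
$J\le K$.

Let $D$ be the smallest admissible subgroup containing $O^p(K)$. It is
normal in $K$ and has $p$-power index. By (E), every subgroup between
$D$ and $K$ is admissible. So if $J\supset D$, then $Y$ is admissible
and $h(Y)=0$.

Suppose instead that $J\not\supset D$. Every cell of $\Gamma Y$ has
type $H/J'$ for an admissible $J'\le J$, so it is enough to show that
$\mpi_*(H/J'_+\sma M)_\fm=0$ for these $J'$. By duality, the value of
$\mpi_*(H/J'_+\sma M)$ at $Z$ is $[\Sigma^*Z_+,M]^{J'}$, on which $A$
acts through $A'=\pi_0^{J'}S$. We claim that $A'_\fm=0$. The ring $A'$
is embedded in a product of copies of $\Z$ by the marks of the
admissible subgroups $J''\le J'$. If $A'_\fm\ne0$, then $\fm$ contains
the kernel of some $\phi_{J''}\colon A\to\Z$, and so
$\fm=\fm(J'',p)$. Now $O^p(J'')\subset O^p(K)$ because $J''\le K$, and
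$(*)$ forces equality. As $J''$ is admissible, it contains $D$. This
contradicts $J\not\supset D$.
\end{proof}

\begin{proof}[Proof of the positive statements of Theorem~\ref{thmC}]
Suppose first that $G$ is finite and (E) holds. For an orbit $Y$, we
have $\pi_s^H(Y_+\sma X)=\pi_s^H(\Gamma Y_+\sma\Gamma X)$ by
Proposition~\ref{gamma}, with $\Gamma$ formed over $H$.
Proposition~\ref{dress} shows that $Y_+\sma(-)$ is $t$-exact on
$\cS^G$. A product of orbits is a finite $G$-set, so
Proposition~\ref{flat} applies. This proves the positive part of (b).

Now assume (E) and (F). Every element of the identity component $G_0$
lies in a maximal torus, and so fixes a nonzero vector of $\fg$ when
$\fg\ne0$. Thus (F) implies $G_0\subset G_U$, and $H/H_U$ is finite for
all $H$.

Let $Y$ be a $G$-orbit. We claim that for each $H$ there is a finite
$H$-set $Y'$ with $\mpi_0(Y_+)|_H\iso\mpi_0(\Gamma Y'_+)$. If $H=H_U$,
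then $\Gamma Y=Y^H$, and we take $Y'=\pi_0(Y^H)$. Otherwise (F) gives
$\fg^{H_U}=0$. The tangent space of $Y$ at an $H_U$-fixed point is a
quotient of $\fg$ as a representation of $H_U$. Therefore $Y^{H_U}$ is
finite, and we take it for $Y'$.

Proposition~\ref{dress} now gives
$\EM\bigl((\m R\bx\mpi_0Y_+)|_H\bigr)\simeq\EM(\m R|_H)\sma\Gamma Y'_+$.
By Lemma~\ref{transport} and Proposition~\ref{dress} again,
\[
\BTor_s^{\m R}(\m N,\m R\bx\mpi_0Y_+)|_H
\iso\mpi_s\bigl(\EM(\m N|_H)\sma\Gamma Y'_+\bigr)=0\qquad(s>0).
\]
So $\BTor_s$ vanishes for $s>0$ on projective left modules, and likewise
on projective right modules. By Proposition~\ref{formal} it is the
derived functor in either variable.
\end{proof}

\begin{exmp}\label{A7}
Let $G=A_7$, and let $U$ contain every irreducible representation
except the standard one $V$ of dimension $6$. The subgroup $A_6$ is not
admissible, since $U^{A_6}=U^G$. We show that (E) holds nevertheless.

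Let $J$ be any subgroup that is not admissible, and let $\bar J$ be the
smallest admissible subgroup containing it. Since $U^J=U^{\bar J}$, we
have $\mathbb R[G/J]\iso\mathbb R[G/\bar J]\oplus V^k$ for some $k>0$.
Every element on which the character of $V$ is nonzero is therefore
conjugate into $\bar J$. In particular $\bar J$ contains a $7$-cycle and
a $3$-cycle. It is thus primitive, and Jordan's theorem gives
$\bar J=G$. Evaluating characters on a $7$-cycle gives $1-k\ge0$. So
$J$ has index $7$ and is isomorphic to $A_6$. This group has no normal
subgroup of prime index, and (E) follows.
\end{exmp}

\begin{exmp}
The trivial universe satisfies (E) and (F) for every $G$. For a
nontrivial example of positive dimension, let
$G=(S^1\times S^1)\rtimes\Z/4$, with the generator acting by a quarter
turn. Let $U$ be generated by the sign representation of $\Z/4$. Then
$G_U$ has index $2$, so (E) holds. If $g\notin G_U$, then $g^2\in G_U$
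acts on $\fg$ by $-1$, so (F) holds. For this pair the classical
Hyper-Tor theorem is true, while the classical Hyper-Ext theorem is
false.
\end{exmp}

\section{Obstructions to the classical spectral sequences}
\label{secneg}

In this section all Mackey functor rings and modules are concentrated
in degree zero, and we regard their Eilenberg--Mac\,Lane spectra as
objects of $\cS^G$. We find projective modules with nonzero higher
$\BTor$ whenever (E) or (F) fails.

\begin{prop}\label{notE}
Suppose that $G_U$ is open and that \textup{(E)} fails. Then there are
a commutative ring $\m R$ and an orbit $Y$ such that
$\pi_1^G(\EM\m R\sma Y_+)\ne0$ and
$\BTor_1^{\m R}(\m P,\m P)(G/G)\ne0$, where $\m P$ is the projective
module $\m R\bx\mpi_0Y_+$.
\end{prop}

\begin{proof}
Let $K$ be admissible and normal of prime index $p$ in a subgroup $J$
that is not admissible. Put $Y=G/J$, a finite set. Let $\cF$ be the
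family of subgroups containing no conjugate of $K$, and put
$\m R=\mpi_0\widetilde E\cF$. This is a quotient of $\m B$, and hence a
commutative ring. It vanishes at the subgroups in $\cF$, which include
all proper subgroups of $K$. By (S1), $\m R(G/K)=\Z$. Put
$X=\EM\m R\sma Y_+$, so that $\mpi_0X=\m P$.

The isotropy groups of $\Gamma Y$ are conjugate to proper subgroups of
$J$. Comparing indices in $G$, we see that each of them is either
conjugate to $K$ or a member of $\cF$. We compute
$\pi_*^GX=\pi_*^G(\EM\m R\sma\Gamma Y_+)$ from the skeletal filtration.
Cells with isotropy in $\cF$ contribute nothing. By (S3), a cell of type
$G/K$ contributes $\pi_*^K\EM\m R=\Z$, on which the Weyl group
$W=N_GK/K$ acts trivially. The resulting chain complex is
$C_*((\Gamma Y)^K)\otimes_W\Z$. Since $(\Gamma Y)^K$ is a free
$W$-complex mapping to $Y^K$ by a homotopy equivalence,
\[
\pi_*^GX\iso H_*(EW\times_WY^K;\Z).
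\]
The $W$-set $Y^K$ has an orbit with stabilizer $J/K$. Hence $\pi_1^GX$
contains $\Z/p$.

Let $X'=\tau_{\ge1}X$ be the fiber of $X\to\EM\m P$. As a $K$-spectrum,
$X$ is $\EM\m R\sma Y^K_+$, which lies in the heart. Thus $X'$
restricts to zero on $K$, as well as on every member of $\cF$. It
follows that $X'\sma\Gamma Y_+\simeq0$, and so $X'\sma Y_+\in\cN^G$.

Write $\otimes$ for $\sma_{\EM\m R}$. We have just shown that
$\pi_*^G(X'\otimes X)=0$, and $\otimes$ is symmetric. Therefore
\[
\pi_*^G(X\otimes X)\iso\pi_*^G(\EM\m P\otimes X),\qquad
\pi_*^G(\EM\m P\otimes X')\iso\pi_*^G(\Sigma X'\otimes X').
\]
The last groups vanish below degree $3$. Since $\EM\m P\otimes X'$ is
the fiber of $\EM\m P\otimes X\to\EM\m P\otimes\EM\m P$, we obtain
\[
\BTor_1^{\m R}(\m P,\m P)(G/G)\iso\pi_1^G(X\otimes X)
=\pi_1^G\bigl(\EM\m R\sma(Y\times Y)_+\bigr).
\]
The diagonal of $Y\times Y$ contributes the summand $\pi_1^GX\ne0$.
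\end{proof}

For instance, take $G=\Z/4$, with $U$ generated by the faithful plane
representation. Then $K=e$, $J=\Z/2$ and $\m R=\m B$, and the proof gives
$\BTor_1^{\m B}(\m P,\m P)(G/G)\iso(\Z/2)^2$.

We turn to condition (F). Its failure is detected by the components of
a fixed set.

\begin{lem}\label{component}
If \textup{(F)} fails, then there are a subgroup $H$ with $H/H_U$ of
prime order, a $G$-orbit $Y$, and an $H$-invariant component $C$ of
$Y^{H_U}$ such that $C^H$ is empty or disconnected.
\end{lem}

\begin{proof}
Suppose that $G_U$ is not open. Then some circle subgroup of $G$ meets
$G_U$ in a finite group. This circle contains a subgroup $H$ of prime
order with $H_U=e$. Take $Y=G$ and $C=G_0$.

Now let $G_U$ be open, and let $g$ violate (F). Replacing $g$ by a
power, we may assume that it has prime order $p$ in $G/G_U$ and that
$g^p$ fixes a nonzero vector of $\fg$. Let $T$ be a maximal torus of the
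centralizer of $g$, with Lie algebra $\ft$. Let $A$ be the closed
abelian subgroup generated by $g$ and $T$. By maximality of $T$, we have
$A_0=T$ and $\fg^A=\ft$. Since $T\subset G_U$, the group $A_U$ has
index $p$ in $A$ and is generated by $g^p$ and $T$. There are two
cases.

First suppose that $\fg^{A_U}\ne\ft$. Take $H=A$ and $Y=G/A$, and let
$Z$ be the identity component of the centralizer of $A_U$. The
component $C$ of $eA$ in $Y^{A_U}$ has tangent space $\fg^{A_U}/\ft$,
so it equals the orbit $Z/(Z\cap A)$. The subgroup $Z\cap A$ lies in
$A_U$ and is therefore central in $Z$. Thus $C$ is diffeomorphic to a
compact connected Lie group of positive dimension, and
\[
\chi(C^A)\equiv\chi(C)=0\pmod p.
\]
In particular $C^A$ is not a single point. But $eA$ is isolated in
$C^A$, because $(\fg/\ft)^A=0$. Hence $C^A$ is disconnected.

Next suppose that $\fg^{A_U}=\ft$. Then $T\ne e$, for otherwise
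$A_U=\langle g^p\rangle$ would fix no nonzero vector. Choose $h\in gT$
of finite order. The finite subgroups of $A_U$ form a directed system
with dense union. We can therefore choose a finite $K\le A_U$ with
$h^p\in K$ and $\fg^K=\ft$. Choose $t\in T\smallsetminus K$ with
$t^p\in K$, and put
\[
H=\langle h\rangle K,\qquad H'=\langle ht\rangle K,\qquad Y=G/H'.
\]
Then $H_U=H'_U=K$, and $H/K$ has order $p$. The component of $eH'$ in
$Y^K$ is $C=TH'/H'$, on which $h$ acts as translation by $t^{-1}$. Since
$t\in G_U\smallsetminus K$, we have $t\notin H'$. Hence $C^H$ is empty.
\end{proof}

\begin{prop}\label{notF}
If \textup{(F)} fails, then there is a projective Mackey functor $\m P$
such that $\BTor_s^{\m B}(\m P,\m P)\ne0$ for $s=1$ or $s=3$.
\end{prop}

\begin{proof}
Take $H$, $Y$ and $C$ as in Lemma~\ref{component}, and put
$\m P=\mpi_0Y_+$ and $Q=H/H_U\iso\Z/p$. The admissible subgroups of $H$
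are $H_U$ and $H$. The heart of $\cA^H$ is thus the usual category of
Mackey functors for $Q$, and $\Gamma Y=Y^{H_U}$. In particular
$\m P|_H$ has $\mpi_0C_+$ as a summand. By Corollary~\ref{local}, it is
enough to compute in this category, whose unit we denote by $\m B_Q$.

Let $\m I\subset\m B_Q$ be the subfunctor generated by $\m B_Q(Q/e)$.
It has value $\Z$ at both orbits, with transfer $1$ and restriction $p$.
The tom Dieck splitting gives
\[
\pi_0^QC_+=H_0(C^Q)\oplus H_0(EQ\times_QC),
\]
and the second summand is the image of the transfer. If $C^Q$ is empty,
then $\mpi_0C_+\iso\m I$. If $C^Q$ has $r\ge2$ components, then a fixed
base point gives $\mpi_0C_+\iso\m B_Q\oplus(\m B_Q/\m I)^{r-1}$.
Dimension shifting in each variable gives
$\Tor_3(\m B_Q/\m I,\m B_Q/\m I)\iso\Tor_1(\m I,\m I)$. In both cases
it remains to show that the latter is nonzero.

Let $\m F=\mpi_0Q_+$, and let $q$ generate $Q$. There is an exact
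sequence
\[
\m B_Q\longrightarrow\m F\xrightarrow{1-q}\m F\longrightarrow\m I
\longrightarrow0,
\]
whose first map is induced by the transfer $S\to Q_+$. Apply
$\m I\bx(-)$ to the three projective terms and evaluate at $Q/Q$. The
result is
\[
\m I(Q/Q)\xrightarrow{\ p\ }\m I(Q/e)\xrightarrow{\ 0\ }\m I(Q/e),
\]
so $\Tor_1(\m I,\m I)(Q/Q)\iso\Z/p$.
\end{proof}

\begin{proof}[Proof of the negative statements of Theorem~\ref{thmC}]
(a) If (F) fails, apply Proposition~\ref{notF}. If (F) holds and (E)
fails, then $G_U$ is open, as we saw in Section~\ref{secpos}, and we
apply Proposition~\ref{notE}. Either way we obtain a commutative ring
$\m R$ and a projective module $\m P$ such that
$\EM\m P\sma_{\EM\m R}\EM\m P$ has homotopy in a positive degree. Take
$R=\EM\m R$ and $N=M=\EM\m P$. Both arguments are projective, so the
classical $E^2$-term is concentrated in bidegree $(0,0)$ under each
convention. It cannot converge strongly to this abutment.

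(b) There are a ring $\m R$ and an orbit $Y$ such that
$X=\EM\m R\sma Y_+$ does not lie in the heart. If $\dim G>0$, take
$\m R=\m B$ and $Y=G$, so that $\pi_*^eX=H_*(G;\Z)$. If $G$ is finite
and (E) fails, use Proposition~\ref{notE}.

Put $\m L=\mpi_0X$, a projective module. Let $n>0$ be least such that
$\m M=\mpi_nX\ne0$. Since $[X,\Sigma^k\EM\m M]_{\EM\m R}=0$ for
$k\ne0$, the cofiber sequence $\tau_{\ge n}X\to X\to\EM\m L$ gives
\[
[\EM\m L,\Sigma^{n+1}\EM\m M]_{\EM\m R}
\iso[\tau_{\ge n}X,\Sigma^n\EM\m M]_{\EM\m R}
\iso\Hom_{\m R}(\m M,\m M)\ne0.
\]
At the orbit $G/G$, every convention for the classical $E_2$-term gives
the Yoneda $\Ext$ groups of $\m L$ and $\m M$. These are concentrated
in bidegree $(0,0)$. A conditionally convergent spectral sequence with
this $E_2$-term collapses, and so converges
strongly~\cite[7.1]{Boardman}. Its abutment would then vanish in degree
$n+1$, a contradiction.
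\end{proof}

\end{document}
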